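\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\trdeg}{trdeg}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfe}{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
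\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
Moerman's extension of Manin's conjecture predicts that, outside a thin set, the number of $\cM$-points of bounded height on a pair $(X,M)$ is governed by two geometric invariants. We compute these invariants for Campana, Darmon and weak Campana points with no hypothesis on the effective cone, and we identify the invariants of an arbitrary proper pair with those of a Campana pair. We then prove that the conjecture is geometrically consistent for every pair to which it applies: all subvarieties and covers with larger invariants together contribute only a thin set. This extends the theorem of Lehmann, Sengupta and Tanimoto from rational points to $\cM$-points, and in particular to Campana points.
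\end{abstract}
\title[Invariants and exceptional sets for $\cM$-points]{The invariants and the exceptional set in Manin's conjecture for $\cM$-points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Manin's conjecture relates the growth of the number of rational points on a variety to its birational geometry. Pieropan, Smeets, Tanimoto and V\'arilly-Alvarado \cite{PSTVA21} extended it to Campana points. Moerman \cite{Moe25} extended it further to $\cM$-points, which are the rational points whose intersection multiplicities with a boundary divisor lie in a prescribed set.

A conjecture of this kind raises two geometric questions. The first is how to compute the exponents. The second is whether the conjecture is consistent with itself. Applied to a subvariety or a cover, it may predict more points than it allows on the ambient variety, and all such points have to fit into one thin set. For rational points this was proved by Lehmann, Sengupta and Tanimoto \cite{LST22}. In this article we answer both questions for $\cM$-points.

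\subsection{Moerman's conjecture and its invariants}
Let $(X,M)$ be a smooth proper pair over a field $K$ of characteristic $0$, with boundary $D=\sum_{i=1}^n D_i$ and with $X$ rationally connected. Let $L$ be a big and nef line bundle on $X$. The pair is given by a set $\fM$ of tuples $(\bfw,c)$, where $\bfw\in\mathbb{N}^n$ and $c$ is a geometric component of $\bigcap_{w_i>0}D_i$. We recall the definitions in Section \ref{section: pairs}.

If $K$ is a number field, $(X,M)$ is rationally connected and the $\cM$-points are Zariski dense, then \cite[Conjecture 1.4]{Moe25} predicts that the number of $\cM$-points of height at most $T$ outside some thin set is asymptotic to a positive multiple of
$$T^{a((X,M),L)}(\log T)^{b(K,(X,M),L)-1}.$$
For (geometric) Campana points, (geometric) Darmon points and weak Campana points, \cite[Theorem 1.7]{Moe25} describes the exponents under the assumption that the effective cone of $X$ is rational polyhedral. Our first result removes this assumption. It applies to all proper quasi-Campana pairs, a class containing these five kinds of pairs.

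We call a stratum $c$ \emph{free} for a class $A\in\Pic(X)_\R$ if there is a linear form $\xi$ on $\Pic(X)_\R$ such that $\xi(A)=0$ and $\xi(E)\geq\mult_c E$ for every effective divisor $E$ on $X$.

\begin{theorem}\label{theorem: quasi-Campana}
Let $(X,M)$ be a smooth proper pair which is quasi-Campana for $(X,D_\bfm)$. Then
$$a:=a((X,M),L)=\inf\{t\in\R\mid tL+K_X+D_\bfm\in\overline{\Eff}^1(X)\}.$$
Put $A=aL+K_X+D_\bfm$. Let $B$ be the set of $(\bfw,c)\in\fM$ such that $\sum_i w_i/m_i=1$, at least two of the $w_i$ are nonzero, and $c$ is free for $A$. Then
$$b(K,(X,M),L)=b(K,(X,D_\bfm),L)+\#\big(B/\gal(\overline K/K)\big).$$
If $a>0$, then in the definition of $B$ freeness can be replaced by the condition that $c$ lies in the support of no effective $\Q$-divisor $E\sim_\Q A$.
\end{theorem}

The inequality $a>0$ always holds in the setting of the conjecture, by Corollary \ref{cor: a positive}.

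\begin{remark}
The formula for $a$ is \cite[Proposition 6.6]{Moe25}. The condition in the last sentence of the theorem is the one in \cite[Proposition 6.10]{Moe25}, where the effective cone is assumed to be closed. In \cite[Theorem 1.7]{Moe25} it is replaced by a condition on the divisors $D_i$ containing $c$. Example \ref{example: stratum} shows that the condition has to be imposed on $c$ itself.
\end{remark}

For a general pair there need not be a Campana pair on $X$ with the same invariants, but there is one on a blow-up. In Definition \ref{def: adapted} we attach to $(X,M)$ its \emph{adapted models} $(X',\Delta)$. These are log resolutions $X'\to X$ extracting the generators of $\fM$, equipped with an explicit Campana boundary $\Delta$.

\begin{theorem}\label{theorem: general pairs}
For every smooth proper pair $(X,M)$ and every adapted model $(X',\Delta)$,
$$a((X,M),L)=a((X',\Delta),L)\quad\text{and}\quad b(K,(X,M),L)=b(K,(X',\Delta),L).$$
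In particular, both invariants are unchanged when $M$ is pulled back to a log resolution. If $a((X,M),L)$ is positive, then it is rational.
\end{theorem}

\subsection{The exceptional set}
Let $Y$ be a smooth projective variety of positive dimension, and let $f\colon Y\to X$ be generically finite onto its image. Suppose that $f(Y)\not\subset D$ and that $f^{-1}(D)$ has geometrically strict normal crossings. Then $M$ pulls back to a smooth proper pair $(Y,f^*M)$. If $f^*L$ is big, we write $a(Y)$ and $b(Y)$ for the invariants of this pair with respect to $f^*L$. If $a(Y)>0$, we write $d(Y)$ for $\dim Y$ minus the Iitaka dimension of the adjoint divisor. We use the same notation for $X$ itself. The following is our main result.

\begin{theorem}\label{theorem: consistency}
Let $(X,M)$ be a smooth proper pair with $a(X)>0$. There are a closed subset $V\subsetneq X$ containing $D$, and finitely many finite surjective morphisms $g_j\colon Z_j\to X$ of degree at least $2$ with $Z_j$ integral, with the following property. For every $f\colon Y\to X$ as above with $f(Y)\not\subset V$, the line bundle $f^*L$ is big and:
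\begin{enumerate}
\item $a(Y)\leq a(X)$;
\item if $a(Y)=a(X)$ and $f$ factors through none of the $g_j$, then $b(Y)\leq b(X)$ and $f$ is not face contracting;
\item if, in the situation of (2), also $b(Y)=b(X)$, then $d(Y)=d(X)$.
\end{enumerate}
\end{theorem}

Face contracting maps are defined in Section \ref{section: exceptional set}, in analogy with \cite{LST22}.

\begin{corollary}\label{cor: thin}
Let $(X,M)$ be a smooth proper rationally connected pair over a number field $K$. Consider all $f\colon Y\to X$ as above which satisfy one of the following conditions:
\begin{itemize}
\item $f^*L$ is not big;
\item $(a(Y),b(Y))>(a(X),b(X))$ in the lexicographic order;
\item $(a(Y),b(Y))=(a(X),b(X))$, and $d(Y)\neq d(X)$ or $f$ is face contracting.
\end{itemize}
Then the union of the sets $f(Y(K))$ is a thin subset of $X(K)$.
\end{corollary}

Thus subvarieties and covers cannot contradict the exponents in the conjecture. The corollary also supplies a candidate for the thin set, which the conjecture leaves unspecified. Our results are geometric. We do not prove the asymptotic formula, which contains Manin's conjecture, and we make no claim about its leading constant.

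\begin{remark}
Theorem \ref{theorem: consistency} fails if $L$ is only big, already for rational points \cite{LT26}. It also fails for Campana pairs with infinite weights, as we show in Example \ref{example: not proper}.
\end{remark}

\subsection{Relation to earlier work}
For $D=0$, Corollary \ref{cor: thin} is the main theorem of \cite{LST22}. We are not aware of an earlier version with a boundary, even for Campana points. Our proof has the same outline as the one for rational points. It uses boundedness, obtained from Birkar's theorem \cite{Bir21} as in Hacon and Jiang \cite{HJ17}, generic finiteness of evaluation maps as in Lehmann and Tanimoto \cite{LT17}, finiteness of covers as in Sengupta \cite{Sen21}, and a monodromy argument. The use of \cite{BCHM10} to describe the effective cone near an adjoint divisor goes back to \cite{HTT15}. Recording orbifold multiplicities on all divisorial valuations at once is the idea behind Abramovich's constellations and firmaments \cite{Abr09}.

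The main new difficulty concerns covers. For rational points, one confines the branch divisors by showing that they have a large Fujita invariant. That adjunction argument does not carry over to pairs, since the minimal model program may contract boundary divisors and so forget the conditions that they impose. Instead, we bound the covers together with their maps to $X$, and we use derivations to show that their branch divisors cannot move. We then treat all twists at once by means of a single Galois cover of $X$.

\subsection{Structure of the paper}
Section \ref{section: pairs} describes pairs in terms of valuations. Theorem \ref{theorem: general pairs} is proved in Section \ref{section: cone}, and Theorem \ref{theorem: quasi-Campana} in Section \ref{section: quasi-Campana}. In Section \ref{section: families} we arrange the adjoint rigid subvarieties and covers in finitely many families. From this we deduce Theorem \ref{theorem: consistency} in Section \ref{section: exceptional set}. Section \ref{section: examples} contains examples.

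\section{Notation}
All fields have characteristic $0$, and varieties are geometrically integral. We write $L$ also for its pullbacks. We write $\equiv$ for numerical equivalence and $N^1(X)$ for the space of $\R$-divisors modulo $\equiv$. If $X$ is rationally connected, then $N^1(X)=\Pic(X)_\R$.

A \emph{valuation} on a variety $X$ means a function $v=j\ord_P$, where $j$ is a positive integer and $P$ is a prime divisor on a smooth birational model of $X$. Valuations on $X$ correspond to Galois orbits of valuations on $X_{\overline K}$. Log discrepancies are extended from $\ord_P$ to $j\ord_P$ by homogeneity.

Let $C$ be a closed convex cone and $A\in C$. A linear form \emph{supports $C$ at $A$} if it is nonnegative on $C$ and vanishes at $A$. The \emph{face of $A$} is the set $\cF$ of elements of $C$ killed by all such forms, that is, the minimal supported face containing $A$. Its span is denoted by $\langle\cF\rangle$. For a Campana pair $(X,\Delta)$, the number $a=a((X,\Delta),L)$ is the least $t$ for which $tL+K_X+\Delta$ is pseudo-effective, and $b(K,(X,\Delta),L)$ is the codimension of the face of $aL+K_X+\Delta$ in $\overline{\Eff}^1(X)$.

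\section{Pairs and \texorpdfstring{$M$}{M}-valuations}\label{section: pairs}
In this section we recall pairs from \cite[\S\S3--4]{Moe25} and describe them by valuations. Here and in Section \ref{section: cone}, the variety $X$ need not be rationally connected.

\subsection{Pairs}
A \emph{smooth proper pair} $(X,M)$ consists of a smooth proper variety $X$, a reduced divisor $D$ such that $D_{\overline K}=\sum_{i=1}^nD_i$ has strict normal crossings, and a Galois-stable set $\fM$ of tuples $(\bfw,c)$. The set $\fM$ is required to contain $(\mathbf 0,X)$ and elements $(d_i\bfe_i,D_i)$ with $d_i>0$ for all $i$. Infinite multiplicities do not affect the invariants, and we ignore them.

A \emph{sum} of $(\bfw,c)$ and $(\bfw',c')$ is a tuple $(\bfw+\bfw',c'')$, where $c''$ is a component of $c\cap c'$. The invariants do not change if $\fM$ is replaced by its closure under sums, and we always make this replacement. The \emph{generators} are the nonzero elements of $\fM$ which are not sums of two nonzero elements. There are finitely many of them \cite[\S4.1]{Moe25}. We fix a common multiple $m_0$ of the $d_i$, so that $(m_0\bfw,c)\in\fM$ for every tuple $(\bfw,c)$.

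\begin{definition}
The \emph{multiplicity} of a valuation $v$ is the tuple $(\bfw,c)$, where $w_i=v(D_i)$ and $c$ contains the centre of $v$. It is defined up to Galois conjugation. We call $v$ an \emph{$M$-valuation} if its multiplicity lies in $\fM$. For a prime divisor $P$ over $X$, we let $m_P$ be the least $j$ such that $j\ord_P$ is an $M$-valuation. We put $m_i=m_{D_i}$ and $D_\bfm=\sum_i(1-1/m_i)D_i$.
\end{definition}

Note that $m_P\leq m_0$, and that $m_P=1$ unless $P$ lies over $D$.

For $\bfw\neq\mathbf 0$, let $v_{\bfw,c}$ be the monomial valuation with weights $\bfw$ at the generic point of $c$. The \emph{test valuations} are the $v_{\bfw,c}$ for generators $(\bfw,c)$, together with the $\ord_P$ for prime divisors $P\not\subset D$ on $X$. They correspond to the prime divisors on $(X,M)$ in the sense of \cite{Moe25}.

Let $\Theta$ be an effective $\R$-divisor on $X$. If $v$ has nonzero multiplicity $(\bfw,c)$, then
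\begin{equation}\label{eq: monomial}
v(\Theta)\geq v_{\bfw,c}(\Theta),\qquad\text{and}\qquad v_{\bfw+\bfw',c''}(\Theta)\geq v_{\bfw,c}(\Theta)+v_{\bfw',c'}(\Theta)
\end{equation}
for every sum. Both inequalities hold because, near every point of $c$, the ideal $\{v_{\bfw,c}\geq\mu\}$ is generated by the monomials of weight at least $\mu$ in local equations of the $D_i$. The second one is the concavity lemma of \cite[\S4.1]{Moe25}.

Let $\delta(v)$ be the log discrepancy of $v$ with respect to $(X,D)$. It is a nonnegative integer, and it vanishes exactly for the valuations $v_{\bfw,c}$. For any $\R$-divisor $\Theta$ on $X$ we put
$$\lambda_\Theta(v)=\delta(v)+v(\Theta).$$
We call $\Theta$ \emph{admissible} if $\lambda_\Theta(v)\geq1$ for all $M$-valuations $v$.

\begin{lemma}\label{lemma: gap}
Suppose that $\lambda_\Theta(v)\geq1$ for all test valuations $v$. Then $\Theta$ is effective, and $\lambda_\Theta(v)\geq2$ for every other $M$-valuation $v$. In particular, $\Theta$ is admissible.
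\end{lemma}
\begin{proof}
The valuations $m_P\ord_P$ with $P$ a prime divisor on $X$ are test valuations, so $\Theta$ is effective. By \eqref{eq: monomial}, we have $v_{\bfw,c}(\Theta)\geq1$ for every nonzero $(\bfw,c)\in\fM$, and $v_{\bfw,c}(\Theta)\geq2$ if $(\bfw,c)$ is not a generator.

Let $v$ be an $M$-valuation of multiplicity $(\bfw,c)$ which is not a test valuation. If $\bfw=\mathbf 0$, then $\delta(v)\geq2$, as $X$ is smooth. If $v=v_{\bfw,c}$, then $v(\Theta)\geq2$. In the remaining case $\delta(v)\geq1$ and $v(\Theta)\geq1$.
\end{proof}

\subsection{Pullbacks and forms}
\begin{definition}
Let $k/K$ be a field extension. An \emph{$X$-variety over $k$} is a smooth projective $k$-variety $Y$ of positive dimension with a morphism $f\colon Y\to X_k$, generically finite onto its image, such that $f^{-1}(D)$ is a divisor with geometrically strict normal crossings. A valuation $v$ on $Y$ is an \emph{$M$-valuation} if $((v(f^*D_i))_i,c)\in\fM$, where $c$ contains the image of the centre of $v$.
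\end{definition}

This condition only depends on the multiplicity of $v$ along $f^{-1}(D)$. It therefore defines a smooth proper pair $(Y,f^*M)$, for which the same integer $m_0$ can be used. Birational maps between $X$-varieties are always understood to commute with the maps to $X$, so they preserve $M$-valuations.

For $t\in\Q$, a \emph{$t$-form} of degree $\ell$ on $X$ is a nonzero rational section $\omega$ of $\cO(\ell K_X+\ell tL)$, where $\ell>0$ and $\ell t$ are integers. We put $\Theta_\omega=\frac1\ell\div(\omega)+D$ and $\lambda_\omega=\lambda_{\Theta_\omega}$, and we call $\omega$ admissible if $\Theta_\omega$ is. Computing the order of $\omega$ on a smooth model containing $P$, we have
$$\lambda_\omega(j\ord_P)=j\big(1+\tfrac1\ell\ord_P(\omega)\big).$$
So admissibility is a birational notion. If $f\colon Y\to X$ is dominant and generically finite, then the Hurwitz formula gives
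\begin{equation}\label{eq: Hurwitz}
\lambda_{f^*\omega}(v)=\lambda_\omega(v|_{K(X)}).
\end{equation}
Hence admissible forms pull back to admissible forms along such maps.

\section{The effective cone of a pair and its geometry}\label{section: cone}
In this section we compare the effective cone of a pair with that of a blow-up, and we prove Theorem \ref{theorem: general pairs}.

\subsection{The invariants}
The group of divisors on $(X,M)$ is freely generated by symbols $[v]$, one for each test valuation. Following \cite[\S4]{Moe25}, put
$$\pr_M^*E=\sum_v v(E)[v],\qquad K_{(X,M)}=\pr_M^*(K_X+D)-\sum_{v\text{ monomial}}[v].$$
Let $N^1(X,M)$ be the space of $\R$-divisors on $(X,M)$ modulo pullbacks of numerically trivial $\R$-divisors. For rationally connected $X$, this is the space $\Pic(X,M)_\R$ of \cite{Moe25}. The invariant $a=a((X,M),L)$ is the least $t$ such that $t\pr_M^*L+K_{(X,M)}$ lies in the pseudo-effective cone $\overline{\Eff}^1(X,M)$. The invariant $b(K,(X,M),L)$ is the codimension of the face of $a\pr_M^*L+K_{(X,M)}$.

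\begin{definition}\label{def: adapted}
An \emph{adapted model} of $(X,M)$ is a birational morphism $\pi\colon X'\to X$, with $X'$ smooth and projective, such that $\pi^{-1}(D)$ has geometrically strict normal crossings and every test valuation is a multiple of $\ord_P$ for a prime divisor $P$ on $X'$. Its boundary is $\Delta=\sum_P(1-1/m_P)P$.
\end{definition}

Adapted models exist by resolution of singularities. For a $t$-form $\omega$, we have on $X'$
$$N_\omega:=\tfrac1\ell\div(\omega)+\Delta=\sum_P\Big(\lambda_\omega(\ord_P)-\frac1{m_P}\Big)P\ \sim_\Q\ tL+K_{X'}+\Delta.$$
By Lemma \ref{lemma: gap}, $\omega$ is admissible if and only if $N_\omega\geq0$. In that case, the same lemma gives
\begin{equation}\label{eq: crepant}
\{M\text{-valuations }v\mid\lambda_\omega(v)=1\}=\{m_P\ord_P\mid P\subset X',\ P\not\subset\Supp N_\omega\}.
\end{equation}

We describe the cones of $(X,M)$ and of $X'$ in the same way. Let $\Sigma$ be a finite set of valuations, and let $\sigma(v)=\delta(v)+\sum_iv(D_i)/m_i$ be the log discrepancy with respect to $(X,D_\bfm)$. Let $C_\Sigma\subset N^1(X)\oplus\R^\Sigma$ be the closure of the cone
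\begin{equation}\label{eq: cone}
\{([E],(x_v)_v)\mid E\geq0,\ x_v\geq-v(E)\text{ for all }v\in\Sigma\},
\end{equation}
and put
$$A_t^\Sigma=\big(tL+K_X+D_\bfm,\ (\sigma(v)-1)_v\big).$$
The basis vectors $\bfe_v$ of $\R^\Sigma$ lie in $C_\Sigma$. The point $(L,0)$ lies in the interior of $C_\Sigma$, because $L-\varepsilon E$ is big for small $\varepsilon>0$, where $E\geq0$ is chosen with $v(E)>0$ for all $v\in\Sigma$.

Let $\Sigma_1$ be the set of test valuations other than the $m_P\ord_P$ with $P$ on $X$. The map $(E,x)\mapsto\pr_M^*E+\sum x_v[v]$ identifies $C_{\Sigma_1}$ with $\overline{\Eff}^1(X,M)$, and $A_t^{\Sigma_1}$ with $t\pr_M^*L+K_{(X,M)}$.

Let $\Sigma_2$ be the set of $v=m_P\ord_P$ with $P$ exceptional for $\pi$. The map $(E,x)\mapsto\pi^*E+\sum x_vP/m_P$ identifies $C_{\Sigma_2}$ with $\overline{\Eff}^1(X')$, and $A_t^{\Sigma_2}$ with $tL+K_{X'}+\Delta$.

\begin{proof}[Proof of Theorem \ref{theorem: general pairs}]
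Put $\Sigma_3=\Sigma_1\cup\Sigma_2$. For $\Theta=E+\sum_iD_i/m_i$, the inequality $\sigma(v)-1\geq-v(E)$ says that $\lambda_\Theta(v)\geq1$. By Lemma \ref{lemma: gap}, for each $s\in\{1,2,3\}$ the point $A_t^{\Sigma_s}$ lies in the cone \eqref{eq: cone} if and only if there is an admissible $\Theta\equiv tL+K_X+D$. As $(L,0)$ is an interior point, the least $t$ with $A_t^{\Sigma_s}\in C_{\Sigma_s}$ is the same number $a$ for all $s$. Let $\cF_s$ be the face of $A_a^{\Sigma_s}$.

Let $\Theta$ be admissible. If $v\in\Sigma_3\setminus\Sigma_1$, then $\lambda_\Theta(v)\geq2$ by Lemma \ref{lemma: gap}. If $v\in\Sigma_3\setminus\Sigma_2$, then $v=j\ord_P$ with $j>m_P$, so $\lambda_\Theta(v)\geq1+1/m_0$. In both cases $A_t^{\Sigma_3}-\bfe_v/m_0\in C_{\Sigma_3}$ for all $t>a$, and hence for $t=a$. Therefore $\bfe_v\in\cF_3$.

For $s=1,2$, let $\rho_s$ be the projection forgetting the coordinates outside $\Sigma_s$. It maps $C_{\Sigma_3}$ onto $C_{\Sigma_s}$, since extension by zero is a section. We have just shown that every form supporting $C_{\Sigma_3}$ at $A_a^{\Sigma_3}$ factors through $\rho_s$. So $\cF_3=C_{\Sigma_3}\cap\rho_s^{-1}(\cF_s)$ and $\langle\cF_3\rangle=\rho_s^{-1}\langle\cF_s\rangle$. Thus the three faces have the same codimension.

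A pair and its pullback to a log resolution have a common adapted model, with the same boundary $\Delta$, so they have the same invariants. The rationality of $a$ is part of Proposition \ref{prop: MMP} below.
\end{proof}

\subsection{The face of the adjoint divisor}
We use the following results of \cite{BCHM10} on a smooth projective klt pair $(X',\Delta_1)$ over an algebraically closed field, with $\Delta_1$ big. If $K_{X'}+\Delta_1$ is pseudo-effective, then it is $\R$-linearly equivalent to an effective divisor (Theorem D), and it has a log terminal model on which it is semiample (Theorem 1.2 and Corollary 3.9.2). Moreover, fix a general ample $\Q$-divisor $H$ and finitely many prime divisors. The effective combinations $\Delta_2$ of these divisors for which $K_{X'}+H+\Delta_2$ is log canonical and pseudo-effective form a rational polytope (Corollary 1.1.5).

\begin{proposition}\label{prop: MMP}
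Let $(X',\Delta)$ be an adapted model, and suppose that $a=a((X',\Delta),L)>0$. Let $\cF$ be the face of $A'=aL+K_{X'}+\Delta$.
\begin{enumerate}
\item The number $a$ is rational, and there is an admissible $a$-form $\omega$ such that the components of $N_\omega$ span $\langle\cF\rangle$.
\item The class of a prime divisor lies in $\cF$ if and only if the divisor is a component of $N_\omega$ for some admissible $a$-form $\omega$.
\item If $K=\overline K$ and $\kappa(A')=0$, then there is a birational contraction $\varphi\colon X'\dashrightarrow X^{\min}$ to a normal $\Q$-factorial projective variety with $\varphi_*N_\omega=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $aL$ is big and nef, over $\overline K$ we can write $aL+\Delta\sim_\R H+\Delta_2$. Here $H$ is a general ample $\Q$-divisor, $\Delta_2\geq0$, the pair $(X',H+\Delta_2)$ is klt, and the components of $\Delta_2$ span $N^1(X'_{\overline K})$. Varying the coefficients of $\Delta_2$ shows that the pseudo-effective cone agrees with a rational polyhedron near $A'$. Taking Galois invariants gives the same statement over $K$. Hence $a\in\Q$, the space $\langle\cF\rangle$ is rational, and $A'$ lies in the relative interior of $\cF$.

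Let $\alpha$ be a $\Q$-divisor with class in $\langle\cF\rangle$. For small rational $\varepsilon>0$, the divisors $A'\pm\varepsilon\alpha$ are pseudo-effective and $H\pm\varepsilon\alpha$ is ample. So $A'\pm\varepsilon\alpha\sim_\Q N_\pm\geq0$, and by averaging we may take $N_\pm$ to be defined over $K$. Then $\frac12(N_++N_-)$ is an effective representative of $A'$, and the class of $\alpha$ lies in the span of its components. Averaging over a basis of $\langle\cF\rangle$ proves (1), since the components of any effective representative of $A'$ lie in $\cF$. If $\alpha$ is a prime divisor, then the representative $N_-+\varepsilon\alpha$ proves (2).

For (3), take a log terminal model. On it, $\varphi_*N_\omega$ is effective and semiample of Iitaka dimension $0$, so it is zero.
\end{proof}

If $a>0$, we put $d(X)=\dim X-\kappa(A')$. The pair is \emph{adjoint rigid} if $a>0$ and $\kappa(A')=0$. In that case any two admissible $a$-forms of the same degree are proportional, and we put $X^*=X'\setminus\Supp N_\omega$. By \eqref{eq: crepant}, the set of prime divisors on $X^*$ does not depend on the adapted model. The Fujita invariant and $\kappa(A')$ are unchanged by extensions of the ground field.

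\section{Quasi-Campana pairs}\label{section: quasi-Campana}
In this section we prove Theorem \ref{theorem: quasi-Campana}. A proper pair is \emph{quasi-Campana} for $(X,D_\bfm)$ if $\sum_iw_i/m_i\geq1$ for every nonzero $(\bfw,c)\in\fM$. Since $\sigma(v_{\bfw,c})=\sum_iw_i/m_i$, this gives $\sigma\geq1$ on $\Sigma_1$.

\begin{proof}[Proof of Theorem \ref{theorem: quasi-Campana}]
The cone $C_{\Sigma_1}$ projects onto $\overline{\Eff}^1(X)$, and it contains the product of $\overline{\Eff}^1(X)$ and $\R_{\geq0}^{\Sigma_1}$. As $\sigma\geq1$, the formula for $a$ follows.

By \eqref{eq: cone}, a linear form $(\xi,y)$ is nonnegative on $C_{\Sigma_1}$ if and only if
$$y_v\geq0\ \text{ for all }v,\qquad \xi(E)\geq\sum_vy_vv(E)\ \text{ for all }E\geq0.$$
Its value at $A_a^{\Sigma_1}$ is $\xi(A)+\sum_vy_v(\sigma(v)-1)$, a sum of nonnegative terms. So it is a supporting form exactly when $\xi(A)=0$ and $y_v=0$ for all $v$ with $\sigma(v)>1$. In particular, a supporting form remains one if some of the $y_v$ are replaced by $0$.

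For $v=v_{\bfw,c}$ and $E\geq0$ we have $\mult_cE\leq v(E)\leq(\max_iw_i)\mult_cE$. Hence there is a supporting form with $y_v>0$ if and only if $(\bfw,c)\in B$. Let $\Sigma_B\subset\Sigma_1$ be the set of these $v$. It is in bijection with $B/\gal(\overline K/K)$, because every element of $\fM$ with $\sum_iw_i/m_i=1$ is a generator.

Let $\cF_X$ be the face of $A$ in $\overline{\Eff}^1(X)$. The face $\cF_1$ contains $\cF_X\times\{0\}$, and it contains $\bfe_v$ exactly for $v\notin\Sigma_B$. Conversely, let $(\alpha,x)\in\cF_1$. The supporting forms $(\xi,0)$ show that $\alpha\in\cF_X$. The supporting forms with a single nonzero $y_v$ then show that $x_v=0$ for $v\in\Sigma_B$. Therefore
$$\langle\cF_1\rangle=\langle\cF_X\rangle\oplus\R^{\Sigma_1\setminus\Sigma_B},$$
which gives the formula for $b$.

Finally, suppose that $a>0$, and let $v=v_{\bfw,c}\in\Sigma_1$ satisfy $\sigma(v)=1$. Then $v=m_P\ord_P$ for an exceptional divisor $P$ on an adapted model, so $v\in\Sigma_1\cap\Sigma_2$. By the proof of Theorem \ref{theorem: general pairs}, $\bfe_v\in\cF_1$ if and only if $\bfe_v\in\cF_2$. By Proposition \ref{prop: MMP}, this happens if and only if $\lambda_\omega(v)>1$ for some admissible $a$-form $\omega$. Since $\sigma\geq1$ on $\Sigma_1$, the divisors $\Theta_\omega$ of such forms are exactly the $E+\sum_iD_i/m_i$ with $0\leq E\sim_\Q A$. For these $\lambda_\omega(v)=1+v(E)$, and $v(E)>0$ means that $c\subset\Supp E$.
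\end{proof}

\section{Adjoint rigid pairs in families}\label{section: families}
In this section we show that the adjoint rigid $X$-varieties with large Fujita invariant either map into a fixed closed subset or belong to finitely many families, each with total space of dimension $\dim X$.

\subsection{Restricting forms}
Let $k/K$ be finitely generated, and let $Y$ be an $X$-variety over $k$ such that $Y\to X$ is dominant. In other words, $Y$ is the generic member of a covering family. Put $r=\dim X-\dim Y$, and let
$$\mathcal N=(T_X\otimes k(Y))/(T_Y\otimes k(Y))$$
be the generic normal space, which has dimension $r$ over $k(Y)$. A derivation $\theta\in\Der_K(k)$ lifts to $k(Y)$, and the image $s_\theta\in\mathcal N$ of a lift does not depend on the lift. As $Y\to X$ is dominant, the $s_\theta$ span $\mathcal N$ over $k(Y)$.

Let $\boldsymbol\theta=(\theta_1,\dots,\theta_r)$ be a tuple of such derivations. Contraction with their lifts takes top differential forms on $X$ to top differential forms on $Y$ over $k$. Taking tensor powers, it takes a $t$-form $\omega$ on $X$ to a section $\omega_{\boldsymbol\theta}$ on $Y$. This section is nonzero exactly when $s_{\theta_1}\wedge\dots\wedge s_{\theta_r}\neq0$.

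\begin{lemma}\label{lemma: restriction}
If $\omega$ is admissible and $\omega_{\boldsymbol\theta}\neq0$, then $\omega_{\boldsymbol\theta}$ is admissible. Consequently $a(Y)\leq a(X)$. If $\trdeg(k/K)=r$ and $\boldsymbol\theta$ is a basis of $\Der_K(k)$, then $\lambda_{\omega_{\boldsymbol\theta}}(v)=\lambda_\omega(v|_{K(X)})$ for every valuation $v$ on $Y$.
\end{lemma}
\begin{proof}
Let $v=j\ord_P$ be an $M$-valuation on $Y$, with multiplicity $(\bfw,c)\in\fM$ on $X$. As $P$ is generically smooth over $k$, we can choose the lifts of the $\theta_i$ to be regular at $P$ and tangent to $P$. A local generator of $\cO(K_X+D)$ pulls back to a form with at most a logarithmic pole along $P$, and with no pole if $\bfw=\mathbf 0$. Contraction with the lifts preserves both properties.

If $\bfw=\mathbf 0$, we obtain $\lambda_{\omega_{\boldsymbol\theta}}(v)\geq j+v(f^*\Theta_\omega)\geq1$. Otherwise
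$$\lambda_{\omega_{\boldsymbol\theta}}(v)\geq v(f^*\Theta_\omega)\geq v_{\bfw,c}(\Theta_\omega)\geq1,$$
where the middle inequality holds for the same reason as \eqref{eq: monomial}. So $\omega_{\boldsymbol\theta}$ is admissible. By Theorem \ref{theorem: general pairs}, the Fujita invariant is the infimum of the $t$ for which an admissible $t$-form exists. Hence $a(Y)\leq a(X)$.

In the last statement $k(Y)/K(X)$ is finite, and contraction with $\boldsymbol\theta$ does not change orders along prime divisors over $Y$. So it follows from \eqref{eq: Hurwitz}.
\end{proof}

\begin{corollary}\label{cor: a positive}
If $\dim X>0$ and $(X,M)$ is rationally connected, then $a((X,M),L)>0$.
\end{corollary}
\begin{proof}
By \cite[Definition 5.1]{Moe25}, over some finitely generated field $k$ there is a nonconstant map $f\colon\PP^1_k\to X_k$ through the generic point of $X$, all of whose multiplicities lie in $\fM$. Every valuation on $\PP^1_k$ is then an $M$-valuation. Hence $a(X)\geq a(\PP^1_k)=2/\deg f^*L>0$.
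\end{proof}

\begin{assumption}
For the rest of this section $X$ is projective and $a=a(X)>0$. We fix a very ample divisor $H$ on $X$, an integer $c_0>0$ and an effective divisor $E_0\sim c_0L-H$. We put $V_0=D\cup\Supp E_0$.
\end{assumption}

The line bundle $L$ is big on every $X$-variety whose image is not contained in $V_0$. We call such an $X$-variety $Y$ \emph{critical} if $a(Y)\geq a$ and $Y$ is adjoint rigid.

\subsection{Boundedness}
We use the following corollary of \cite[Theorem 1.1]{Bir21}, which is stated in the introduction of that paper. Fix $d$ and $\varepsilon>0$. The $d$-dimensional projective varieties $Y$ which carry a big boundary $\Delta_Y$, with $(Y,\Delta_Y)$ $\varepsilon$-lc and $K_Y+\Delta_Y\sim_\R0$, form a bounded family. These varieties are of Fano type, so they are rationally connected \cite{Zha06}.

\begin{proposition}\label{prop: bounded}
There are integers $N$ and $C$ such that every critical $X$-variety over an algebraically closed field is rationally connected and birational to a subvariety of $\PP^N\times X$ of degree at most $C$.
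\end{proposition}
\begin{proof}
Let $Y$ be critical of dimension $d$. Let $(Y',\Delta)$ be an adapted model, let $\eta$ be an admissible $a(Y)$-form, and let $\varphi\colon Y'\dashrightarrow Y^{\min}$ be as in Proposition \ref{prop: MMP}. The log discrepancy of $(Y',\Delta-N_\eta)$ at any prime divisor $P$ over $Y'$ is
$$\lambda_\eta(\ord_P)\geq1/m_P\geq1/m_0.$$
As $L$ is big and nef, $a(Y)L$ is $\Q$-linearly equivalent to the sum of a general ample $\Q$-divisor and an arbitrarily small multiple of a fixed effective divisor. So there is an effective $\Lambda\sim_\Q a(Y)L$ such that $(Y',\Delta-N_\eta+\Lambda)$ has all log discrepancies at least $1/(2m_0)$.

Since $K_{Y'}+\Delta-N_\eta+\Lambda\sim_\Q0$, this pair has the same log discrepancies as its pushforward $(Y^{\min},\varphi_*(\Delta+\Lambda))$, whose boundary is effective and big. Hence $Y$ is rationally connected, and $Y^{\min}$ embeds with bounded degree in a fixed $\PP^N$. The bounds do not depend on the field, by the Lefschetz principle. Let $H_Y$ be the hyperplane class on $Y^{\min}$.

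Let $\psi\colon\widehat Y\to Y^{\min}$ be a resolution mapping to $Y'$. The divisor $K_{\widehat Y}+(d+1)\psi^*H_Y$ is pseudo-effective, by Kawamata--Viehweg vanishing. Writing $\preceq$ when the difference is pseudo-effective, we get
$$\psi_*H\preceq c_0\psi_*L\preceq-\frac{c_0}{a}K_{Y^{\min}}\preceq\frac{c_0(d+1)}aH_Y.$$
Pushing forward does not decrease volumes, so
$$(\psi^*H_Y+H)^d\leq\vol(H_Y+\psi_*H)\leq\big(1+c_0(d+1)/a\big)^dH_Y^d.$$
The left hand side is the degree of the birational image of $\widehat Y$ in $\PP^N\times X$.
\end{proof}

\subsection{Rigidity}
The next proof uses the following observation twice. Let $R$ be an algebra over a field $k_1$, let $k_2/k_1$ be a field extension, and let $\theta\in\Der_{k_1}(k_2)$. If an ideal of $R\otimes_{k_1}k_2$ is stable under $1\otimes\theta$, then $\theta$ vanishes on its field of definition. To see this, apply $1\otimes\theta$ to a basis of the ideal in reduced echelon form.

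\begin{proposition}\label{prop: rigidity}
Let $k/K$ be finitely generated, and let $Y$ be a critical $X$-variety over $k$ such that $Y\to X$ is dominant. Then $Y_{\overline k}$ is birational to the base change of an $X$-variety over a subfield of $\overline k$ of transcendence degree $r=\dim X-\dim Y$ over $K$.
\end{proposition}
\begin{proof}
\emph{The image.} Let $k_0\subset k$ be the field of definition of $f(Y)\subset X_k$ over $K$, and let $Y_1$ be an $X$-variety over $k_0$ resolving $f(Y)$. By \eqref{eq: Hurwitz} and Lemma \ref{lemma: restriction}, we have $a\leq a(Y)\leq a(Y_1)\leq a$. Admissible forms on $Y_1$ pull back injectively to $Y$, so $Y_1$ is critical.

Consider the $k_0$-linear map $\theta\mapsto s_\theta$ on $\Der_K(k_0)$ attached to $Y_1$. If $s_\theta=0$, then $1\otimes\theta$ preserves the ideal of $f(Y)$, so $\theta=0$ by the observation above. Choose $\boldsymbol\theta$ such that the $s_{\theta_i}$ form a basis of $\mathcal N$. For any $\theta$, write $s_\theta=\sum_ih_is_{\theta_i}$ with $h_i\in k_0(Y_1)$.

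Let $\omega$ be an admissible $a$-form on $X$ of degree $\ell$. Replacing $\theta_i$ by $\theta$ multiplies $\omega_{\boldsymbol\theta}$ by $h_i^\ell$. By Lemma \ref{lemma: restriction} and adjoint rigidity, $h_i^\ell\in k_0$, and so $h_i\in k_0$. Thus $\theta=\sum_ih_i\theta_i$. We conclude that $\trdeg(k_0/K)=r$.

\emph{The cover.} Put $k_1=\overline{k_0}$ and $k_2=\overline k$. From now on we regard $Y_1$ over $k_1$ and $Y$ over $k_2$. Let $\widetilde Y$ be the normalization of $Y_{1,k_2}$ in $k_2(Y)$. We will show that every branch divisor of $\widetilde Y\to Y_{1,k_2}$ is defined over $k_1$. By purity, the cover is then \'etale over an open set defined over $k_1$. In characteristic $0$, finite \'etale covers are insensitive to extensions of algebraically closed fields \cite[XIII, Proposition 4.6]{SGA1}. So $\widetilde Y$ descends to $k_1$, as required.

Let $\theta\in\Der_{k_1}(k_2)$, and let $\partial$ be its unique extension to $k_2(Y)$ which vanishes on $k_1(Y_1)$. We claim that $\partial$ preserves the structure sheaf of the variety $Y^{\min}$ from Proposition \ref{prop: MMP}. By normality it suffices to treat the local ring $\cO_P$ of a prime divisor $P$ on $Y^{\min}$.

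Let $\eta_1$ be an admissible $a$-form on $Y_1$, and let $\eta$ be its pullback to $Y$. The divisor $P$ is not a component of $N_\eta$, so $v=m_P\ord_P$ satisfies $\lambda_\eta(v)=1$. Its restriction $v_1$ to $k_2(Y_1)$ is an $M$-valuation with $\lambda_{\eta_1}(v_1)=1$, by \eqref{eq: Hurwitz}. By Lemma \ref{lemma: gap}, $v_1$ is a test valuation. There are two cases.
\begin{itemize}
\item Suppose that $v_1=\ord_E$ for a prime divisor $E$ on $Y_{1,k_2}$. Then $\cO_P$ is unramified over $\cO_E$. As $\partial$ preserves $\cO_E$, it preserves $\cO_P$.
\item Suppose that $v_1$ is monomial. Then it is defined over $k_1$. So $\partial$ preserves its valuation ring $\cO_{v_1}$ and kills a uniformizer $z\in k_1(Y_1)$. Let $e$ be the ramification index of $P$. An unramified extension of $\cO_P$ is also unramified over $\cO_{v_1}[z^{1/e}]$, and $\partial(z^{1/e})=0$. Again $\partial$ preserves $\cO_P$.
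\end{itemize}
This proves the claim.

The closure of the graph of $Y^{\min}\dashrightarrow Y_{1,k_2}$ has affine charts whose rings are generated by regular functions on open sets of $Y^{\min}$ and of $Y_1$. So $\partial$ preserves these rings. By Seidenberg's theorem \cite{Sei66}, a derivation of a Noetherian domain containing $\Q$ preserves its normalization. The normalized graph is proper and birational over $\widetilde Y$. Hence $\partial$ preserves $\cO_P$ for every prime divisor $P$ on $\widetilde Y$.

Now let $P$ be ramified over a prime divisor $E\subset Y_{1,k_2}$ with local equation $h$. Then $\ord_P(h)\geq2$, so $\ord_P(\partial h)\geq1$, which means that $\partial h$ vanishes on $E$. Thus the ideal of $E$ is stable under all $\theta\in\Der_{k_1}(k_2)$. The common kernel of these derivations is $k_1$, so $E$ is defined over $k_1$.
\end{proof}

\begin{proposition}\label{prop: families}
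There are a closed subset $V_0\subset V\subsetneq X$ and finitely many smooth projective families $\cY_i\to W_i$ of $X$-varieties, over integral $K$-schemes $W_i$ of finite type, such that:
\begin{enumerate}
\item $\cY_i\to X$ is dominant and generically finite;
\item the generic fibre of $\cY_i\to W_i$ is critical, with Fujita invariant $a$;
\item every critical $X$-variety over an algebraically closed field, with image not contained in $V$, is birational to a geometric fibre of one of these families.
\end{enumerate}
\end{proposition}
\begin{proof}
The subvarieties of $\PP^N\times X$ of degree at most $C$ are geometric fibres of a family over a $K$-scheme of finite type. Let $S$ be the set of points of this scheme whose geometric fibre is birational to a critical $X$-variety. Let $W$ be an irreducible closed subset in which $S\cap W$ is dense. By Proposition \ref{prop: bounded} and Noetherian induction, it suffices to treat the points of $S$ in some dense open subset of $W$.

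The generic fibre over $W$ is geometrically integral, it is generically finite onto its image in $X$, and this image is not contained in $V_0$, as these conditions are constructible. Resolve it to an $X$-variety $Y$ over $K(W)$. After shrinking $W$ and passing to a finite \'etale cover, $Y$ spreads out to a smooth projective family $\cY\to W$ whose boundary has relative strict normal crossings and whose strata have geometrically irreducible fibres. All fibres then have the same generators.

By Lemma \ref{lemma: gap}, the admissible $t$-forms of degree $\ell$ on a fibre are the nonzero sections of
$$\mathcal I_\ell\otimes\cO\big(\ell(K_{\cY/W}+D_\cY+tL)\big)$$
on that fibre. Here $D_\cY$ is the reduced boundary, and $\mathcal I_\ell$ is the ideal defined by $v_{\bfw,c}\geq\ell$ for all generators. This ideal is locally monomial in equations of the boundary. So it is flat over $W$, and its formation commutes with base change. By upper semicontinuity, $a(Y)\geq a(\cY_w)\geq a$ for $w\in S$.

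If $\cY\to X$ is not dominant, we add the closure of its image to $V$. Otherwise Lemma \ref{lemma: restriction} gives $a(Y)=a(\cY_w)=a$ for $w\in S$. Semicontinuity with $t=a$ then shows that $Y$ is adjoint rigid. By Proposition \ref{prop: rigidity}, $Y$ is geometrically birational to a base change of the generic fibre of a family satisfying (1) and (2). This birational map is defined over a finite extension of $K(W)$. Hence it specializes to all geometric fibres over a dense open subset of $W$.
\end{proof}

\section{The exceptional set}\label{section: exceptional set}
In this section we prove Theorem \ref{theorem: consistency}. Let $X$ be rationally connected with $a=a(X)>0$, and fix an adapted model $X'$. We include in $V$ the locus over which $X'\to X$ is not an isomorphism. An $X$-variety $Y$ over $K$ with image not in $V$ then has an adapted model $Y'$ mapping to $X'$. Suppose that $a(Y)=a$, and let $\cF_Y$ be the face of the adjoint divisor on $Y'$. We call $f$ \emph{face contracting} if
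$$N^1(X')\to N^1(Y')/\langle\cF_Y\rangle$$
is not surjective.

By Theorem \ref{theorem: general pairs} we may replace $X$ by $X'$ and $M$ by its pullback. Choose $\omega$ as in Proposition \ref{prop: MMP}(1), and put $X^\circ=X\setminus\Supp N_\omega$. Then
\begin{equation}\label{eq: b open}
b(X)=\dim\Pic(X^\circ)_\Q,\qquad\trdeg_K\cO(X^\circ)\leq\kappa(N_\omega)=\dim X-d(X).
\end{equation}
Neither statement is affected if a closed subset of codimension at least $2$ is removed from $X^\circ$.

\subsection{A Galois cover}
We first prepare the families of Proposition \ref{prop: families}. Since $\cY_i\to X$ is generically finite, we can shrink $W_i$ at the cost of enlarging $V$. We can therefore also replace $W_i$ by a finite cover and modify $\cY_i$ birationally.

In this way we arrange that all fibres are adapted models, whose boundaries are restricted from one $\Q$-divisor on $\cY_i$. We also arrange that $\Pic(\cY_i)$ surjects onto the Picard group of every geometric fibre. This is possible because the fibres are rationally connected. Indeed, they have $H^1(\cO)=H^2(\cO)=0$, so their Picard groups are finitely generated and specialization is bijective.

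Compactify each family to a morphism $p_i\colon\cY_i\to W_i$ of projective integral $K$-schemes, with $\cY_i$ smooth and with a morphism $e_i\colon\cY_i\to X$. We write $W_i^0\subset W_i$ for the open set over which the previous properties hold.

Choose a finite Galois extension of $K(X)$ containing all the fields $K(\cY_i)$. Let $G$ be its Galois group, and let $Z$ be the normalization of $X^\circ$ in it. The scheme $Z$ need not be geometrically connected. After removing a closed subset of codimension at least $2$ from $X^\circ$, we may assume that $Z$ is smooth and that each $\cY_i^\circ=e_i^{-1}(X^\circ)$ is finite over $X^\circ$. We obtain finite surjective morphisms $q_i\colon Z\to\cY_i^\circ$ over $X^\circ$.

\begin{lemma}\label{lemma: divisors appear}
After shrinking the $W_i^0$ and enlarging $V$, the following holds. Let $Y$ be a critical $X$-variety over an algebraically closed field which is birational to $\cY_{i,w}$, for a geometric point $w$ of $W_i^0$. Then $a(Y)=a$ and $\dim Y\leq d(X)$, and every prime divisor on $Y^*$ appears on $\cY_{i,w}^\circ$.
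\end{lemma}
\begin{proof}
Let $\boldsymbol\theta$ be a basis of $\Der_K K(W_i)$, and consider the admissible $a$-form $\eta=\omega_{\boldsymbol\theta}$ on the generic fibre of $p_i$. Let $P$ be a prime divisor on this fibre which is not a component of $N_\eta$. By Lemma \ref{lemma: restriction}, the valuation $m_P\ord_P$ restricts to an $M$-valuation $v$ on $X$ with $\lambda_\omega(v)=1$. By \eqref{eq: crepant}, $P$ dominates a prime divisor on $X^\circ$. So on the generic fibre, every prime divisor which does not meet $\cY_i^\circ$ is a component of $N_\eta$.

After shrinking $W_i^0$, the same holds on every geometric fibre, for the specialization of $N_\eta$. This specialization is effective and represents $aL+K_{\cY_{i,w}}+\Delta$. Hence $a(Y)\leq a$, so that $a(Y)=a$ and the specialization is the rigid adjoint divisor. This proves the statement about $Y^*$.

If $\omega'$ and $\omega''$ are admissible $a$-forms on $X$ of the same degree, then $\omega'/\omega''=\omega'_{\boldsymbol\theta}/\omega''_{\boldsymbol\theta}$ lies in $K(W_i)$, by adjoint rigidity of the generic fibre. So $\dim X-d(X)\leq\dim W_i=\dim X-\dim Y$.
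\end{proof}

We enlarge $V$ once more, so that the open set $X_0=X\setminus V$ satisfies the following conditions:
\begin{itemize}
\item $X_0\subset X^\circ$, and $Z$ is \'etale over $X_0$;
\item for every geometric point $w$ of $W_i^0$, the variety $e_i(\cY_{i,w})\cap X_0$ is smooth.
\end{itemize}
The second condition can be achieved because the points of $\cY_i$ which map to a singular point of the image of their own fibre are not dense in $\cY_i$, and $\dim\cY_i=\dim X$.

\subsection{Monodromy}
\begin{proposition}\label{prop: monodromy}
Let $k/K$ be a field extension, let $Y$ be a critical $X$-variety over $k$, and let $y\in Y(k)$. Suppose that $x=f(y)$ lies in $X_0$ and that the fibre $Z_x$ is connected. Then pullback defines a surjection
$$\Pic(X^\circ)_\Q\to\Pic(Y^*)_\Q.$$
If it is injective, then $\dim Y=d(X)$.
\end{proposition}
\begin{proof}
Let $Y^\circ$ be the normalization of $f(Y)\cap X_k^\circ$ in $k(Y)$. We write $y$ also for its image in $Y^\circ(k)$. By Proposition \ref{prop: families}, we can identify $\overline Y=Y^\circ_{\overline k}$ over $X$ with a fibre $\cY^\circ_{i,w}$, where $w\in W_i^0(\overline k)$. We drop the index $i$.

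By Lemma \ref{lemma: divisors appear}, the map $Y^*\dashrightarrow Y^\circ$ is an open immersion outside a closed subset of codimension at least $2$. So it induces a surjection $\Pic(Y^\circ)\to\Pic(Y^*)$. We must show that $\Pic(X^\circ)_\Q\to\Pic(Y^\circ)_\Q$ is surjective.

Choose $z\in Z(\overline k)$ with $q(z)=y$. For $\gamma\in\gal(\overline k/k)$, let $g_\gamma\in G$ be the element with $\gamma(z)=g_\gamma z$. As $Z_x$ is connected, every element of $G$ arises in this way. The semilinear automorphism $\tau_\gamma=g_\gamma^{-1}\circ\gamma$ of $Z_{\overline k}$ fixes $z$ and lies over the automorphism $\gamma$ of $X_{\overline k}$.

By the choice of $X_0$, the preimage of $f(Y)$ in $Z_{\overline k}$ is smooth at $z$. Let $F$ be its unique irreducible component through $z$. Then $\tau_\gamma(F)=F$. The variety $F$ is also a component of $q^{-1}(\overline Y)$, so $q$ restricts to a finite surjective morphism $F\to\overline Y$. Moreover
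\begin{equation}\label{eq: equivariant}
q\circ\tau_\gamma=\gamma\circ q\quad\text{on }F,
\end{equation}
where $\gamma$ acts on $\overline Y$ through its $k$-structure $Y^\circ$. Indeed, the two maps agree at $z$ and agree after composition with $\overline Y\to X_{\overline k}$, which is unramified at $y$.

Let $\beta\in\Pic(Y^\circ)_\Q$. As $\Pic(\cY^\circ)\to\Pic(\overline Y)$ is surjective, the pullback $\beta_F$ of $\beta$ to $F$ is the restriction of a class $\alpha\in\Pic(Z)_\Q$. By \eqref{eq: equivariant}, and because $\alpha$ is defined over $K$,
$$\beta_F=\tau_\gamma^*\beta_F=\big((g_\gamma^{-1})^*\alpha\big)|_F\quad\text{for all }\gamma.$$
We may therefore replace $\alpha$ by its average over $G$, which is the pullback of a class $\alpha_0\in\Pic(X^\circ)_\Q$. The map $\Pic(Y^\circ)_\Q\to\Pic(F)_\Q$ is injective, as one sees by taking norms. So $\beta$ is the pullback of $\alpha_0$. This proves surjectivity.

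For the last statement, let $\cO_W(1)$ be very ample, and consider the line bundle
$$\mathcal H=\bigotimes_{g\in G}(p\circ q\circ g)^*\cO_W(1)$$
on $Z$. It is the pullback of a class in $\Pic(X^\circ)$. Since $g_\gamma(F)=\gamma(F)$ and $p\circ q$ is defined over $K$, each map $p\circ q\circ g$ is constant on $F$. So $\mathcal H|_F$ is trivial, and this class maps to zero in $\Pic(Y^*)_\Q$.

If our surjection is injective, then $\mathcal H$ is torsion. As each of its factors is globally generated, every quotient of two sections of $\cO_W(1)$ has a power which is a quotient of two regular functions on $Z$. The ring $\cO(Z)$ is integral over $\cO(X^\circ)$, so \eqref{eq: b open} gives
$$\dim X-\dim Y=\dim W\leq\dim X-d(X).$$
The opposite inequality is part of Lemma \ref{lemma: divisors appear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: consistency}]
We take $V$ as above, or rather its image in the original variety $X$. For the $Z_j$ we take the normalizations of the original $X$ in the fields $K(Z)^{G'}$, where $G'$ runs over the proper subgroups of $G$. Let $Y$ be an $X$-variety over $K$ with $f(Y)\not\subset V$. Then $f^*L$ is big, and we may assume that $a(Y)\geq a$.

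\emph{Reduction to a critical variety.} After blowing up $Y$, we may assume that the Iitaka fibration of its adjoint divisor is a morphism $Y\to T$. The field $K(T)$ consists of $0$ and the quotients of admissible $a(Y)$-forms of equal degree. Let $(Y',\Delta)$ be an adapted model, and let $Y_1$ and $Y_1'$ be the generic fibres of $Y$ and $Y'$ over $T$. The generators of the $X$-variety $Y_1$ are the generators of $Y$ whose stratum dominates $T$. So $Y_1'$, with the restriction of $\Delta$, is an adapted model of $Y_1$.

The restriction of $a(Y)L+K_{Y'}+\Delta$ to $Y_1'$ has Iitaka dimension $0$ \cite[Theorem 2.1.33]{Laz04}. Moreover $\dim Y_1=d(Y)>0$, as the adjoint divisor is not big. So $Y_1$ is critical, with $a(Y_1)=a(Y)$. Proposition \ref{prop: families} and Lemma \ref{lemma: divisors appear} now give $a(Y)=a$, which proves (1).

The kernel of the surjection $\Pic(Y')\to\Pic(Y_1^*)$ is generated by prime divisors which are vertical over $T$, and by components of an effective adjoint divisor. A vertical prime divisor is a zero of some element of $K(T)^\times$, so it is also a component of an effective adjoint divisor. All these classes therefore lie in $\cF_Y$, and we obtain a surjection
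\begin{equation}\label{eq: surjection}
\Pic(Y_1^*)_\R\to N^1(Y')/\langle\cF_Y\rangle.
\end{equation}

\emph{The generic point.} Put $k=K(Y)$. The variety $Y_{1,k}$ has a tautological $k$-point $y$. Its image $x\in X_0(k)$ is the restriction of $f$ to the generic point of $Y$.

Suppose that the $G$-torsor $Z_x$ is not connected. Then $x$ lifts to $Z/G'$ for a proper subgroup $G'$, which gives a rational map $Y\dashrightarrow Z_j$ over $X$. This map is a morphism, also on the original $Y$, since $Y$ is normal and $g_j$ is finite. So $f$ factors through $g_j$.

Suppose now that $Z_x$ is connected. By Proposition \ref{prop: monodromy}, the composition
$$\Pic(X^\circ)_\Q\to\Pic(Y_1^*)_\Q\hookrightarrow\Pic(Y_{1,k}^*)_\Q$$
is surjective. Hence the first map is surjective and the second is bijective. Together with \eqref{eq: b open} and \eqref{eq: surjection}, this proves (2). If $b(Y)=b(X)$, then the first map is also injective, and Proposition \ref{prop: monodromy} gives $d(Y)=\dim Y_1=d(X)$. This proves (3).
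\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: thin}]
By Corollary \ref{cor: a positive} and Theorem \ref{theorem: consistency}, the union is contained in the thin set $V(K)\cup\bigcup_jg_j(Z_j(K))$.
\end{proof}

\section{Examples}\label{section: examples}
In this section we compare Theorem \ref{theorem: quasi-Campana} with the earlier formula, and we illustrate the scope of Theorem \ref{theorem: consistency}.

\begin{example}\label{example: stratum}
Let $X=\PP^1\times\PP^1$ with coordinates $(x,y)$, and let $F_1$ and $F_2$ be the classes of $\{x=0\}$ and $\{y=0\}$. Consider weak Campana points for $D_1=\{y=0\}$ and $D_2=\{x=y\}$ with $m_1=m_2=2$, and take $L=2F_1+F_2$. Then $K_X+D_\bfm=-\frac32F_1-F_2$, so $a=1$, $A=\frac12F_1$ and $b(K,(X,D_\bfm),L)=1$.

The only candidate for an element of $B$ is $((1,1),c)$, with $c=(0,0)$. Neither $D_1$ nor $D_2$ is a component of an effective representative of $A$, so the formula as stated in \cite[Theorem 1.7]{Moe25} gives $2$. But $c$ lies on the fibre $\{x=0\}$, so $B$ is empty and $b(K,(X,M),L)=1$.
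\end{example}

\begin{example}
Consider Campana points on $(\PP^2,\frac12E)$, where $E$ is a smooth cubic and $L=\cO(1)$. Here $(a,b,d)=(\frac32,1,2)$. On an inflectional tangent the pulled back condition is empty, so its Fujita invariant is $2$. These lines must lie in $V$. Any other tangent line retains one point of weight $2$, so it has $(a,b,d)=(\frac32,1,1)$. Those defined over $K$ factor through the cover of degree $6$ which parametrizes a point of $\PP^2$ together with a tangent line through it. For rational points on $\PP^2$ no line is exceptional, so the exceptional set does depend on $M$.
\end{example}

\begin{example}\label{example: not proper}
We show that Theorem \ref{theorem: consistency}(1) fails for Campana pairs with infinite weights, when the Fujita invariant is defined using $K_X+D$. Let $S$ be the smooth cubic surface with affine equation $x^2+y^2+z^2=xyz+5$. Let $D_S$ be its triangle at infinity, so that $K_S+D_S\sim0$. The affine surface contains the line $(2,t+1,t)$. Repeatedly replacing a coordinate of least degree by the product of the other two minus itself gives embedded affine lines of unbounded degree.

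Let $\pi\colon X=\PP(\cO_S\oplus\cO_S(1))\to S$, let $E$ be the negative section, and put $D=E+\pi^*D_S$. Then $L=-K_X-D=E+\pi^*\cO_S(1)$ is big and nef, and $a((X,D),L)=1$. Over the normalization of the closure of an affine line of degree $e$, we obtain a Hirzebruch surface $Y$. Its boundary is $D_Y=E+F$, where $F$ is a fibre. We have $L|_Y=E+eF$ and $-K_Y-D_Y=E+(e+1)F$. Hence $a((Y,D_Y),L)=1+1/e>1$, and the images of these surfaces are Zariski dense in $X$.
\end{example}

\end{document}
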